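# Steady gravity waves with affine vorticity: arbitrarily many modes and prescribed shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic gravity waves with affine vorticity were known to bifurcate with one, two or three modes. We prove that they bifurcate with any number of modes, with a dense set of amplitude ratios. We also prove a finite-amplitude result: every smooth, even, periodic profile of slope less than 1 is a $C^\infty$ limit of free surfaces of exact gravity waves with affine vorticity over a flat bed.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A *wave* is a $C^2$ solution $(\eta,\psi)$, even in $x\in\mathbb T$, of

$$
\begin{aligned}
\Delta\psi+k^2\psi&=0 &&\text{in } -d<y<\eta(x),\\
\psi=m,\qquad \tfrac12|\nabla\psi|^2+g\eta&=Q&&\text{on } y=\eta(x),\\
\psi&=\text{const}&&\text{on } y=-d.
\end{aligned}\tag{1}
$$

This is the steady gravity wave problem with vorticity $k^2\psi$. An affine vorticity function of positive slope reduces to this one by a shift of $\psi$. Scaling to unit depth and gravity gives the problem of Aasen and Varholm [1], with $\kappa=d$ and $\alpha=-k^2d^2$.

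Throughout, $g,Q>0$ and $k>2$ is not an integer. Put

$$c=\sqrt{2Q},\qquad L=\lfloor k\rfloor,\qquad r=\frac g{c^2}-\frac{k^2m}{c},$$

$$\theta_n=\sqrt{k^2-n^2}\quad(|n|<k),\qquad \mu_n=\sqrt{n^2-k^2}\quad(|n|>k).$$

The *laminar flow* is $\eta=0$, $\psi=m\cos ky+(c/k)\sin ky$. By [1, Proposition 3.1], the kernel of the linearization at this flow has one basis element, proportional to $\cos nx$, for each $n\ge0$ such that

$$\theta_n\cot\theta_nd=r\quad(n<k)\qquad\text{or}\qquad \mu_n\coth\mu_nd=r\quad(n>k).\tag{2}$$

### Previous results

Ehrnström, Escher and Wahlén [2] and Aasen and Varholm [1, Theorems 4.3 and 5.2] constructed small unimodal and bimodal solutions of (1). Kernels of every dimension were found in [1], but no waves combining more than two of their modes.

Ehrnström and Wahlén [3] constructed trimodal waves. To my knowledge this is the best result for affine vorticity. They left four modes as an open problem, remarking that "the current setting seems not to allow for this". The obstacle is that these proofs use one parameter of the problem for each mode.

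Kozlov and Lokharu [4] obtained small $N$-modal waves for every $N$ by leaving the affine class. They add $N$ compactly supported terms to the vorticity function, with coefficients that depend on the wave.

At finite amplitude there are global branches with critical layers [5, 6, 7, 8] and overhanging waves of constant vorticity [9]. These results do not allow the shape of the surface to be prescribed.

### New results

**Theorem A (any number of modes).** Let $N\ge3$, let $g,Q>0$, and let $O\subset\mathbb R^N$ be open and nonempty. There are $k$, $d$, distinct positive integers $n_1,\dots,n_N$, and $\xi\in O$ with all $\xi_j\ne0$, such that:

1. At the laminar flow with $r=0$, the kernel has dimension exactly $N$, and its modes are $n_1,\dots,n_N$.
2. An analytic curve of waves bifurcates from this flow, with $g,Q,k,d$ fixed and
$$\eta_\varepsilon=\varepsilon\sum_{j=1}^N\xi_j\cos n_jx+O(\varepsilon^2)\quad\text{in }C^2(\mathbb T).$$

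For the next result, consider profiles $f$ whose downward normal rays never meet the graph again:

$$f\big(x+\ell f'(x)\big)>f(x)-\ell\qquad\text{for all }x\text{ and all }\ell>0.\tag{V}$$

This holds whenever $\max|f'|<1$. It also allows arbitrarily steep profiles. For example, it holds if $f$ is even, constant on $[-1,1]$, nonincreasing on $[0,\pi]$, and $(\max f-\min f)\max|f'|<2$.

Call $k$ *admissible* if $\theta_1,\dots,\theta_L$ are linearly independent over $\mathbb Q$. All but countably many $k>2$ are admissible. Indeed, the functions $\sqrt{k^2-n^2}$ have distinct branch points, so a nontrivial rational combination of them is a nonzero analytic function of $k$.

**Theorem B (prescribed shape).** Let $f\in C^\infty(\mathbb T)$ be even, have mean zero, and satisfy (V). Let $g>0$, $Q>g\max f$ and $j,M\in\mathbb N$. For every sufficiently large admissible $k$, there is a wave of finite depth with these $g,Q,k$, with no stagnation on the surface, such that
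$$\|\eta-f\|_{C^j}\le k^{-M}.$$

No smallness of $f$ is assumed. Subject to (V) and evenness, one can therefore prescribe the number of crests, and also their positions and heights to any accuracy.

The proof also gives a small-amplitude statement in which the vorticity function and the surface conditions are fixed in advance.

**Theorem C.** Fix $g,Q,m$ and an admissible $k$ with $r\notin\{\mu_n:n>k\}$. For every $\xi\in\mathbb R^L$ there are waves $(\eta_i,\psi_i)$ with these parameters, and numbers $\varepsilon_i\to0$, such that $\eta_i/\varepsilon_i\to\sum_{n=1}^L\xi_n\cos nx$ in $C^2$.

In all three theorems the depth is large, and we give no bound for it. Theorem A gives a dense set of amplitude vectors, whereas the $N$ additional parameters in [4] give an open set.

The main idea is that the depth can replace the missing parameters. A deep bed acts on the modes $n<k$ through the phases $\theta_nd$ modulo $\pi$. By Kronecker's theorem, these phases can be adjusted almost independently.

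## 2. The problem above a fixed level

### 2.1. Setting

Write an even function as $v=\sum_{n\ge0}[v]_n\cos nx$, and let $\Pi$ be the projection onto the modes $n>k$. Fix $h>0$ and put

$$\Omega=\{-h<y<\eta(x)\},\qquad S=\{y=\eta(x)\},\qquad\Gamma=\{y=-h\}.$$

Let $\nu$ be the upward unit normal of $S$ and $\tau$ its unit tangent, with vertical components $\nu_2,\tau_2$. Put $q(y)=\sqrt{2(Q-gy)}$.

Fix an integer $s\ge4$ and a number $\epsilon_0>0$. On $\Sigma=\mathbb T\times(-h,0)$ define

$$E\eta=(1+y/h)\exp(\epsilon_0y|D_x|)\eta,\qquad \Phi_\eta(x,y)=(x,y+E\eta).$$

Let $\mathcal X$ be the space of real even pairs $z=(\eta,u)\in H^{s-1/2}(\mathbb T)\times H^s(\Sigma)$. Let $\mathcal U\subset\mathcal X$ be the open set where $g\max\eta<Q$ and $\min(1+\partial_yE\eta)>0$. For $z\in\mathcal U$, the map $\Phi_\eta:\Sigma\to\Omega$ is a diffeomorphism. We use it to identify functions on the two domains, and write $\psi=u\circ\Phi_\eta^{-1}$.

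For a real sequence $e=(e_n)_{n>k}\in\ell^\infty$, define

$$\mathcal F(z;m,e)=\Big((\Delta+k^2)\psi,\ \ \psi|_S-m,\ \ \partial_\nu\psi|_S-q(\eta),\ \ \Pi\big(\psi_y-(\mu+e)\psi\big)|_\Gamma\Big).$$

Here $\mu+e$ is the Fourier multiplier $\mu_n+e_n$. The target space $\mathcal Y$ consists of the even elements of $H^{s-2}(\Sigma)\times H^{s-1/2}\times H^{s-3/2}\times\Pi H^{s-3/2}$. The Sobolev spaces involved are algebras, so $\mathcal F$ is real analytic. No condition is imposed on the modes $n\le L$ at $\Gamma$.

For $0\le n\le L$, let $\Psi_n$ solve $\Psi_n''+\theta_n^2\Psi_n=0$ on $\mathbb R$, with the same Cauchy data at $y=-h$ as $[\psi]_n$. For $1\le n\le L$, define analytic functions on $\mathcal U$ by

$$t_n=-\Psi_n(0)/c,\qquad P_n=\Psi_n'(0)/c+rt_n.$$

For $d>h$ put $e^d_n=\mu_n\big(\coth(\mu_n(d-h))-1\big)$. Then $e^d\to0$ in $\ell^\infty$ as $d\to\infty$.

**Lemma 1.** A zero of $\mathcal F(\cdot\,;m,e^d)$ extends to a wave of depth $d$ if

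$$t_n\cos\theta_nd+(P_n-rt_n)\frac{\sin\theta_nd}{\theta_n}=0,\qquad1\le n\le L.\tag{3}$$

*Proof.* For $-d\le y\le-h$ set

$$\psi=\sum_{n\le L}\Psi_n(y)\cos nx+\sum_{n>k}[\psi|_\Gamma]_n\frac{\sinh\mu_n(y+d)}{\sinh\mu_n(d-h)}\cos nx.$$

The Cauchy data match on $\Gamma$, so the Helmholtz equation holds across $\Gamma$. Equation (3) says that $\Psi_n(-d)=0$. Hence $\psi$ is constant on $y=-d$. ∎

We next linearize at a smooth pair $(\eta,\psi)$ that satisfies the two surface conditions. For a variation $(\zeta,\dot u)$, use the unknown $w=\dot u-\psi_yE\zeta$, as in [2]. The variation of $\nu$ is tangent to $S$, hence orthogonal to $\nabla\psi$. Also $E\zeta=0$ on $\Gamma$. The chain rule therefore gives

$$
\begin{aligned}
D\mathcal F(\zeta,\dot u)=\Big(&(\Delta+k^2)w+(E\zeta)\,\partial_y(\Delta+k^2)\psi,\ \ w+\psi_y\zeta,\\
&\partial_\nu w-\beta\psi_y\zeta,\ \ \Pi\big(w_y-(\mu+e)w\big)\Big),
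\end{aligned}\tag{4}
$$

where $\beta=(q'(\eta)-\nu\cdot\nabla\psi_y)/\psi_y$ on $S$. At the laminar flow, $\psi_y|_S=c$ and $\beta=-r$.

### 2.2. Solutions near the laminar flow

**Lemma 2.** Suppose $r\notin\{\mu_n\}$ when $m=m_*$. For $(m,e)$ near $(m_*,0)$, the zeros of $\mathcal F$ near the laminar flow form an analytic manifold of dimension $L+1$, on which $D\mathcal F$ is onto. The zeros with $[\eta]_0=0$ are parametrized by $t=(t_1,\dots,t_L)$, analytically in $(t,m,e)$. With $v=\sum t_n\cos nx$, they satisfy $\eta=v+O(|t|^2)$ and

$$P_n=P_n^{(2)}(t)+O(|t|^3),\qquad P^{(2)}_n(t)=\tfrac12\big[v'^2+(n^2-K)v^2\big]_n,\tag{5}$$

where $K>k^2$ does not depend on $e$.

*Proof.* Consider the derivative of $z\mapsto(\mathcal F,[\eta]_0,\dots,[\eta]_L)$ at the laminar flow. It preserves Fourier modes. Take $(m,e)=(m_*,0)$.

For $n\le L$, the coefficient $[\zeta]_n$ is prescribed, and (4) is a Cauchy problem for $[w]_n$ at $y=0$. It is uniquely solvable.

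On the modes $n>k$, eliminating $\zeta$ gives the Helmholtz equation with boundary operators $\partial_y-r$ on $S$ and $\partial_y-\mu$ on $\Gamma$. This is a compact perturbation of the coercive problem $(\Delta-1,\partial_y,\partial_y-|D_x|)$, so it has index zero. Each mode of a kernel element is a multiple of $\exp(\mu_ny)\cos nx$, and vanishes because $\mu_n\ne r$.

The derivative is thus an isomorphism. The implicit function theorem gives the manifold, with coordinates $[\eta]_0,\dots,[\eta]_L$. Since the derivative preserves modes for all nearby $(m,e)$, the part $\Pi\eta$ is of second order in these coordinates.

To compute $t_n$ and $P_n$ we use an integral identity in the spirit of [10]. Let $1\le n\le L$, let $Z''+\theta_n^2Z=0$, and put $W=Z(y)\cos nx$. The divergence theorem gives

$$\int_S\partial_\nu W=-k^2\int_{\mathbb T}\cos nx\int_0^{\eta(x)}Z\,dy\,dx.$$

Green's identity for $\psi$ and $W$, together with constancy of the Wronskian of $Z$ and $\Psi_n$, then yields

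$$Z(0)\Psi_n'(0)-Z'(0)\Psi_n(0)=\Big[q(\eta)\sqrt{1+\eta'^2}\,Z(\eta)+k^2m\int_0^\eta Z\Big]_n.$$

Put $G=g/c^2$ and $\omega=k^2m/c$. Then $r=G-\omega$ and $q(\eta)=c(1-G\eta-\frac12G^2\eta^2+\cdots)$. Taking $Z=\theta_n^{-1}\sin\theta_ny$ and $Z=\cos\theta_ny$ gives, up to cubic terms,

$$t_n=\big[\eta+(\tfrac\omega2-G)\eta^2\big]_n,\qquad \Psi_n'(0)/c=\big[-r\eta+\tfrac12\eta'^2-\tfrac12(\theta_n^2+G^2)\eta^2\big]_n.$$

So $t$ is a coordinate system on $\{[\eta]_0=0\}$, and (5) holds with

$$K=k^2+3G^2-3G\omega+\omega^2>k^2.\qquad∎$$

For positive integers $a,b$ with $a+b\le L$, put

$$\sigma(a,b)=\tfrac12(a^2+ab+b^2-K)<0.$$

Expanding (5) gives the following rule.

**(R)** If $a\neq b$, the coefficients of $t_at_b$ in $P^{(2)}_{a+b}$ and of $t_at_{a+b}$ in $P^{(2)}_b$ both equal $\sigma(a,b)$. If $a=b$, they equal $\sigma(a,a)/2$ and $\sigma(a,a)$ respectively. No other monomials occur.

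## 3. Adding a flat bed

Fix $m$ with $r\notin\{\mu_n\}$. The zeros of $\mathcal F(\cdot\,;m,0)$ at which $D\mathcal F$ is onto form an analytic manifold. Let $\mathcal M$ be the connected component containing the laminar flow. It has dimension $L+1$.

**Proposition 3.** If $k$ is admissible, every point of $\mathcal M$ is a limit in $\mathcal X$ of restrictions of finite-depth waves with the same $g,Q,k,m$.

*Proof.* We first show that the analytic $L$-form

$$\alpha=\bigwedge_{n=1}^L(t_n\,dP_n-P_n\,dt_n)$$

is not identically zero on $\mathcal M$. For $2\le l\le L$ let

$$J_l=\det\big(t_n\partial_{t_j}P_n^{(2)}-\delta_{nj}P_n^{(2)}\big)_{n,j\le l}\Big|_{t_{l+1}=\dots=t_L=0}.$$

On the slice $[\eta]_0=0$ of Lemma 2,
$$\alpha=\big(J_L+O(|t|^{2L+1})\big)\,dt_1\wedge\dots\wedge dt_L,$$
and $J_L$ is homogeneous of degree $2L$. So it suffices to prove $J_L\not\equiv0$.

By (R), $J_2=-\sigma(1,1)^2t_1^3t_2\not\equiv0$. For $l\ge3$, setting $t_l=0$ leaves only the diagonal entry in the last row. Hence

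$$J_l|_{t_l=0}=-P_l^{(2)}(t_1,\dots,t_{l-1},0,\dots,0)\,J_{l-1}.$$

The polynomial $P_l^{(2)}$ here contains the monomial $\sigma(1,l-1)t_1t_{l-1}$. By induction, $J_L\not\equiv0$.

Since $\mathcal M$ is connected and analytic, the points where $t_1\cdots t_L\,\alpha\ne0$ are dense in it. It suffices to approximate such a point $z_*$. The map $\Theta=(P_n/t_n)_{n=1}^L$ is defined near $z_*$ in $\mathcal U$, and its restriction to $\mathcal M$ is a submersion at $z_*$. Thus $z\mapsto(\mathcal F(z;m,0),\Theta(z))$ has surjective derivative at $z_*$.

By Kronecker's theorem there are $d_i\to\infty$ with

$$r-\theta_n\cot\theta_nd_i\to\Theta_n(z_*),\qquad1\le n\le L.$$

Since $e^{d_i}\to0$, the implicit function theorem gives $z_i\to z_*$ with

$$\mathcal F(z_i;m,e^{d_i})=0,\qquad\Theta_n(z_i)=r-\theta_n\cot\theta_nd_i.$$

The last equations imply (3), so Lemma 1 applies. ∎

**Proof of Theorem C.** Take the point of $\mathcal M$ with $[\eta]_0=0$ and $t=\varepsilon\xi$. Approximate it within $\varepsilon^2$ by Proposition 3, and let $\varepsilon\to0$. ∎

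## 4. Proof of Theorem A

### 4.1. Choice of the kernel

As in [1, Lemma 3.8], we obtain the kernel from the representations of $p^{2N-1}$ as a sum of two squares. We need in addition that the difference modes have independent phases. We use three classical facts.

* A fixed open sector contains $\gg X^2/\log X$ Gaussian primes of modulus at most $X$ (Hecke [11]).
* If $F\in\mathbb Z[A,B]$ is not a square in $\mathbb C[A,B]$, then $F(A,B)$ is a perfect square for only $O(X^{3/2}\log X)$ integer pairs with $|A|,|B|\le X$ (Cohen's bound for thin sets; see [12, Chapter 13]).
* Square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$.

**Lemma 4.** There are a noninteger $k>2$, integers $k>n_1>\dots>n_N>k/2$, and $B\in\mathbb N$ with the following properties, where $d_\ell=(2\ell+1)\pi/(2B)$.

(a) For every $\ell\in\mathbb N$ and $0\le n\le L$, we have $\cos\theta_nd_\ell=0$ if and only if $n\in\{n_1,\dots,n_N\}$.

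(b) The numbers $1$ and $\theta_{n_i-n_j}$, $i<j$, are linearly independent over $\mathbb Q$. In particular, the differences $n_i-n_j$, $i<j$, are distinct.

*Proof.* Let $A+\mathrm iB$ be a Gaussian prime with argument $0<\varphi<\pi/(6N-3)$. Then $p=A^2+B^2$ is an odd prime, and $A,B$ have opposite parity. Put

$$k^2=p^{2N-1},\qquad z_j=p^{N-j}(A+\mathrm iB)^{2j-1},\qquad n_j=\operatorname{Re}z_j=k\cos((2j-1)\varphi)$$

for $1\le j\le N$. The $n_j$ are ordered as claimed. By the binomial formula, $\operatorname{Re}z_j/A$ and $\operatorname{Im}z_j/B$ are odd integers.

*(a)* We have $\cos\theta_nd_\ell=0$ exactly when $(2\ell+1)\theta_n/B$ is an odd integer. This holds for $n=n_j$.

Conversely, the condition makes $\theta_n$ rational, hence an integer. By unique factorization in $\mathbb Z[\mathrm i]$, the pair $(n,\theta_n)$ is then $(\operatorname{Re}z_j,\operatorname{Im}z_j)$ or $(\operatorname{Im}z_j,\operatorname{Re}z_j)$ for some $j$. In the second case $\theta_n/B$ has nonzero 2-adic valuation, which is impossible.

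*(b)* Regard $F_{ij}=k^2-(n_i-n_j)^2$, $i<j$, as an element of $\mathbb Z[A,B]$. We claim that no $F_{ij}$, and no product of two of them with different index pairs, is a square in $\mathbb C[A,B]$. Given the claim, the first two facts provide a prime in our sector at which none of these finitely many polynomials has a square value. The third fact then gives (b).

Let $C_n$ be the Chebyshev polynomials. At $(A,B)=(\cos\varphi,\sin\varphi)$ we have

$$F_{ij}=1-U(\cos\varphi)^2,\qquad U=C_b-C_a,\quad a=2i-1<b=2j-1.$$

This equals 1 at $\varphi=0$. A trigonometric polynomial whose square is even and nonzero at $0$ is itself even, so it is a polynomial in $\cos\varphi$. It therefore suffices to prove the claim for the polynomials $U^2-1$ in $\mathbb C[x]$.

A single $U^2-1$ is not a square $Y^2$, since $(U-Y)(U+Y)=1$ would make $U$ constant.

Suppose that $(U^2-1)(V^2-1)$ is a square, where $V=C_{b'}-C_{a'}$ and $a'<b'$ are odd. Then

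$$U^2-DY_1^2=V^2-DY_2^2=1$$

for polynomials $Y_1,Y_2$ and a squarefree $D$ of positive even degree. The elements $X+Y\sqrt D\in\mathbb C((1/x))$ with $X,Y\in\mathbb C[x]$ and $X^2-DY^2=1$ form a multiplicative group. If such an element has degree zero in $x$, so does its inverse $X-Y\sqrt D$. Then $X$ is constant and the element is $\pm1$.

Choose the signs of $Y_1,Y_2$ so that $U+Y_1\sqrt D$ and $V+Y_2\sqrt D$ have degrees $b$ and $b'$. It follows that $(U+Y_1\sqrt D)^{b'}=\pm(V+Y_2\sqrt D)^b$, and so

$$C_{b'}(U)=\pm C_b(V).$$

Both $U$ and $V$ vanish at $0$ and at $1$. Differentiate at these two points, using $|C_n'(0)|=n$ for odd $n$ and $C_n'(1)=n^2$. For some choice of signs, this gives

$$1\pm\frac ab=1\pm\frac{a'}{b'},\qquad b\Big(1-\frac{a^2}{b^2}\Big)=b'\Big(1-\frac{a'^2}{b'^2}\Big).$$

Hence $(a,b)=(a',b')$, which proves the claim. ∎

### 4.2. The bifurcation equations

Take $k$ and $n_j$ from Lemma 4, let $m_*=g/(ck^2)$, so that $r=0$, and let $d=d_\ell$. Part 1 of Theorem A follows from (2) and Lemma 4(a).

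For large $\ell$, Lemma 2 applies with $e=e^d$, and it remains to solve (3). Let $\lambda>0$ be a constant to be chosen. Determine $m$ by $r=\lambda\varepsilon^2$, and put

$$t_{n_j}=\varepsilon\xi_j,\qquad t_n=\varepsilon^2y_n\quad\text{for the other }n\in\{1,\dots,L\}.$$

We regard $\xi$ and $y$ as vectors in $\mathbb R^L$, extended by zero. For $n$ outside the kernel let $T_n=\tan(\theta_nd)/\theta_n$. Then (3) becomes

$$y_n+T_n\big(\varepsilon^{-2}P_n-\lambda\varepsilon^2y_n\big)=0,\qquad \lambda\xi_j=\varepsilon^{-3}P_{n_j}.\tag{6}$$

Sums of two kernel modes exceed $k$, and their differences are less than $k/2$. So $P^{(2)}_{n_j}(\xi)=0$ for every $m$, and (6) extends analytically to $\varepsilon=0$. There it reads

$$y_n=-T_nP_n^{(2)}(\xi),\qquad\lambda\xi_j=DP^{(2)}_{n_j}(\xi)y+P^{(3)}_{n_j}(\xi;e^d),$$

where $P^{(3)}$ is the cubic Taylor term at $m=m_*$.

For $i<j$ put $\sigma_{ij}=\sigma_{ji}=\sigma(n_i-n_j,n_j)\ne0$. By (R) and the distinctness of the differences, the only nonzero components of $y$ are

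$$y_{n_i-n_j}=-T_{n_i-n_j}\,\sigma_{ij}\,\xi_i\xi_j.$$

Eliminating $y$ and using (R) again, we obtain

$$\xi_j\Big(1-\sum_{i\ne j}W^{(\ell)}_{ij}\xi_i^2\Big)=\lambda^{-1}P^{(3)}_{n_j}(\xi;e^{d_\ell}),\qquad W^{(\ell)}_{ij}=-\lambda^{-1}\sigma_{ij}^2T_{|n_i-n_j|}.\tag{7}$$

By Lemma 4(b) and Kronecker's theorem, every tail of the sequence $(\theta_{n_i-n_j}d_\ell)_{i<j}$ is dense modulo $\pi$. Thus, for any fixed $\lambda$, every real symmetric matrix with zero diagonal is a subsequential limit of $W^{(\ell)}$.

We now choose this limit. For $\xi^*\in\mathbb R^N$ put $X_i=(\xi_i^*)^2$ and

$$H_{ii}=0,\qquad H_{ij}=\frac{X_i+X_j}{N-2}-\frac{X_1+\dots+X_N}{(N-1)(N-2)}\quad(i\ne j).$$

Then $\sum_iH_{ij}=X_j$. When all $X_i=1$, every off-diagonal entry is $1/(N-1)$, and $H$ is invertible. So $\det H$ is a nonzero polynomial in $\xi^*$. Pick $\xi^*\in O$ with all components nonzero and $\det H\ne0$, and set $W_{ij}=H_{ij}/(X_iX_j)$.

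The map $\xi\mapsto\big(\xi_j(1-\sum_iW_{ij}\xi_i^2)\big)_j$ vanishes at $\xi^*$. Its Jacobian there is $(-2\xi_i^*W_{ij}\xi_j^*)$, which is invertible. We can therefore fix $\lambda$ so large that

$$\xi_j\Big(1-\sum_iW_{ij}\xi_i^2\Big)=\lambda^{-1}P^{(3)}_{n_j}(\xi;0)$$

has a nondegenerate solution in $O$ with all components nonzero.

Now let $\ell\to\infty$ along a subsequence with $W^{(\ell)}\to W$. The coefficients of $P^{(3)}(\cdot\,;e^{d_\ell})$ converge to those of $P^{(3)}(\cdot\,;0)$. So for some large $\ell$, which we fix, (7) also has such a solution $\xi$.

This gives a nondegenerate solution $(\xi,y)$ of (6) at $\varepsilon=0$. The implicit function theorem continues it analytically in $\varepsilon$. Lemma 1 turns these solutions into waves, and Lemma 2 gives the expansion of $\eta_\varepsilon$. ∎

## 5. Proof of Theorem B

By Proposition 3, it suffices to find a point of $\mathcal M$ whose surface is close to $f$. We construct a path in $\mathcal M$ that follows the profiles $f_\lambda=\lambda f$, $0\le\lambda\le1$. They all satisfy (V). This is clear for $\lambda=0$, and for $\lambda>0$,

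$$\lambda f(x+\ell\lambda f'(x))>\lambda f(x)-\ell\lambda^2\ge\lambda f(x)-\ell.$$

Take $h=2\|f\|_\infty+1$, and take $\epsilon_0$ so small that $\max|\partial_yEf|<1$. Take $s\ge\max(4,j+2)$ and

$$m=k^3.$$

Then $r<0$ for large $k$, so $\mathcal M$ is defined.

In this section $\Omega$ and $S$ correspond to $\eta=f_\lambda$. All constants are independent of $\lambda$ and $k$. A family of functions is *tempered* if each of its $C^i$ norms is bounded by a power of $k$. It is *negligible* if each $C^i$ norm is $O(k^{-l})$ for every $l$.

### 5.1. An approximate solution

**Lemma 5.** There are tempered, real, even functions $\psi_\lambda^a\in C^\infty(\overline\Omega)$, depending continuously on $\lambda$, such that:

* $(\Delta+k^2)\psi^a_\lambda$ is negligible;
* $\psi_\lambda^a=k^3$ and $\partial_\nu\psi_\lambda^a=q(f_\lambda)$ on $S$;
* $\Pi\psi_\lambda^a=0$ near $\Gamma$;
* $\psi_0^a$ is the laminar flow.

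*Proof. Step 1: geometric optics near $S$.* Let $\rho$ be the signed distance to $S$, positive below $S$. It is smooth for $|\rho|\le3\delta$, with $\delta>0$ small and fixed. We have

$$(\Delta+k^2)(e^{\mathrm ik\rho}a)=e^{\mathrm ik\rho}\big(\mathrm ik(2\partial_\rho a+a\Delta\rho)+\Delta a\big).$$

Starting from $a_{-4}=0$, solve for $l\ge-3$ the transport equations

$$2\partial_\rho a_l+a_l\Delta\rho=\mathrm i\Delta a_{l-1}$$

along the normals. The initial values on $S$ are

$$\operatorname{Re}a_l=\delta_{l,-3},\qquad\operatorname{Im}a_l=\operatorname{Re}\partial_\rho a_{l-1}+\delta_{l,1}\,q(f_\lambda).$$

Let $a\sim\sum k^{-l}a_l$ be an asymptotic sum, obtained by truncating at an index that tends to infinity slowly enough with $k$. Then $(\Delta+k^2)(e^{\mathrm ik\rho}a)$ is negligible, and $\operatorname{Re}(e^{\mathrm ik\rho}a)$ has the required Cauchy data up to negligible errors.

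Let $\chi(\rho)$ be a smooth cutoff equal to 1 for $\rho\le\delta$ and to 0 for $\rho\ge2\delta$. In $\Omega$,

$$(\Delta+k^2)(\chi e^{\mathrm ik\rho}a)=G+\text{negligible},\qquad G=e^{\mathrm ik\rho}b.$$

Here $b$ is supported in $\delta\le\rho\le2\delta$, and each of its derivatives is $O(k^4)$.

*Step 2: removing $G$.* On $\{\delta\le\rho\le2\delta\}$ we have $\rho_y<0$ and $|\rho_x|\le\xi_0$ for a fixed $\xi_0<1$. Choose an even $\kappa\in C_c^\infty(-1,1)$ equal to 1 near $[-\xi_0,\xi_0]$. Integration by parts in $x$ shows that $G-\kappa(D_x/k)G$ is negligible. With $\hat G_n$ the Fourier coefficients of $G$ in $x$, put

$$v(x,y)=\sum_{n\in\mathbb Z}\kappa(n/k)e^{\mathrm inx}\int_y^\infty\frac{\sin\theta_n(y'-y)}{\theta_n}\,\hat G_n(y')\,dy'.$$

Then $v$ is even, is tempered on $|y|\le h$, contains only modes $|n|<k$, and satisfies $(\Delta+k^2)v=\kappa(D_x/k)G$.

We claim that $v$ is negligible in a fixed neighbourhood of $S$. By interpolation with the tempered bounds, it suffices to estimate $|v|$. Lift to the plane and write $\mathbf x=(x,y)$, $\mathbf x'=(x',y')$. Poisson summation gives

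$$v(\mathbf x)=\sum_\pm\frac{\pm1}{4\pi\mathrm i}\int_y^\infty\!\!\int_{\mathbb R}\!\int_{\mathbb R}e^{\mathrm ik\phi_\pm}\frac{\kappa(\xi)\,b(\mathbf x')}{\sqrt{1-\xi^2}}\,d\xi\,dx'\,dy',$$

$$\phi_\pm=\xi(x-x')\pm\sqrt{1-\xi^2}\,(y'-y)+\rho(\mathbf x').$$

Let $\mathbf x$ be within $\delta/2$ of $S$. Then $|\mathbf x-\mathbf x'|\ge\delta/2$ on the support of $b$. Where $y'-y$ is small or $|x-x'|$ is large, we therefore have

$$|\partial_\xi\phi_\pm|=\Big|x-x'\mp\frac{\xi(y'-y)}{\sqrt{1-\xi^2}}\Big|\ge C^{-1}(1+|x-x'|).$$

Split off these regions by smooth cutoffs. Integration by parts in $\xi$ shows that they contribute $O(k^{-l})$ for every $l$.

The remaining amplitude is smooth and compactly supported in $\{y'>y\}$. At a critical point of $\phi_\pm$ in $(\xi,x',y')$ we have $\nabla\rho(\mathbf x')=(\xi,\mp\sqrt{1-\xi^2})$. Since $\rho_y<0$, only $\phi_+$ can have one. The equation $\partial_\xi\phi_+=0$ then says that

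$$\mathbf x-\mathbf x'=\frac{y'-y}{\sqrt{1-\xi^2}}\,\nabla\rho(\mathbf x').$$

So $\mathbf x$ lies beyond $\mathbf x'$ on a downward normal ray from $S$. By (V), this is impossible for $\mathbf x\in S$. By compactness, $|\nabla\phi_\pm|$ is bounded below for $\mathbf x$ in a fixed neighbourhood of $S$, uniformly in $\lambda$. Integration by parts proves the claim.

*Step 3.* The function $\operatorname{Re}(\chi e^{\mathrm ik\rho}a-v)$ has the first three properties, except for negligible errors in its Cauchy data. Remove these by adding $\chi(\rho)(\alpha_0+\rho\alpha_1)$, where $\alpha_0,\alpha_1$ are negligible and constant along normals. This defines $\psi^a_\lambda$.

For $\lambda=0$ we have $a=k^3+\mathrm ic/k$, the function $G$ is independent of $x$, and $v=0$ near $S$. All errors then vanish, so $\psi^a_0$ is the laminar flow. ∎

We need the coefficient $\beta$ of (4) at $\psi=\psi_\lambda^a$. On $S$ we have $\nabla\psi=q\nu$, where $q=q(f_\lambda)$ is bounded above and away from zero. So $D^2\psi(\tau,\cdot)=\partial_\tau(q\nu)$ is independent of $k$. Also $\Delta\psi=-k^5$ on $S$, up to a negligible error. Hence $\nu\cdot\nabla\psi_y=-\nu_2k^5+O(1)$. Since $\psi_y=q\nu_2$,

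$$\beta=k^5/q+O(1)\quad\text{in every }C^i(S).\tag{8}$$

### 5.2. A polynomial bound for the linear problem

Let $\Lambda$ be the Fourier multiplier with $\Lambda_n=\mu_n$ for $|n|>k$ and $\Lambda_n=-\mathrm i\theta_n$ for $|n|<k$.

**Lemma 6.** Let $\beta$ be real and satisfy (8). For large $k$, the problem

$$(\Delta+k^2)w=F\ \text{ in }\Omega,\qquad \partial_\nu w+\beta w=F_S\ \text{ on }S,\qquad w_y-\Lambda w=F_\Gamma\ \text{ on }\Gamma$$

has a unique complex solution, and

$$\|w\|_{H^s}\le k^C\big(\|F\|_{H^{s-2}}+\|F_S\|_{H^{s-3/2}}+\|F_\Gamma\|_{H^{s-3/2}}\big).$$

*Proof.* We have $\big|\Lambda_n-|n|\big|\le k$. So the problem differs from the coercive problem $(\Delta-1,\partial_\nu,\partial_y-|D_x|)$ by lower-order terms of size $O(k^5)$. It therefore has index zero, and elliptic regularity gives

$$\|w\|_{H^{i+2}}\le C\big(\text{norm of the data}+k^5\|w\|_{H^{i+1}}\big),\qquad0\le i\le s-2.$$

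It suffices to prove a polynomial a priori bound in $H^1$. By subtracting a function with zero boundary values and prescribed normal derivatives, we may assume $F_S=F_\Gamma=0$. Write $\|\cdot\|$ and $\|\cdot\|_S$ for the norms of $L^2(\Omega)$ and $L^2(S)$, and $\hat w_n$ for the Fourier coefficients of $w|_\Gamma$.

*Energy estimate.* Multiply the equation by $\bar w$, integrate, and take real and imaginary parts. This gives

$$\|\nabla w\|^2-k^2\|w\|^2+\int_S\beta|w|^2\le\|F\|\|w\|,\qquad 2\pi\sum_{|n|<k}\theta_n|\hat w_n|^2\le\|F\|\|w\|.\tag{9}$$

*Tangential estimate.* Let $T$ be a smooth real vector field that equals $\tau$ on $S$ and vanishes near $\Gamma$. Use $-T^2w$ as a test function in the weak formulation. Integration by parts along $T$ produces no boundary terms, and $|\beta_\tau|\le C\beta$. We obtain

$$\|\nabla Tw\|^2+\int_S\beta|w_\tau|^2\le C\big(\|\nabla w\|+\|k^2w-F\|\big)\|\nabla Tw\|+C\int_S\beta|w||w_\tau|.$$

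Young's inequality, (8) and (9) then give

$$k^5\|w_\tau\|_S^2\le C\big(k^4\|w\|^2+\|F\|^2\big).\tag{10}$$

*Rellich identity.* We use the multiplier $(y-h)\bar w_y$, as Chandler-Wilde and Monk [13] do for the Dirichlet problem. It gives

$$2\|w_y\|^2=\|\nabla w\|^2-k^2\|w\|^2+I_S+I_\Gamma-2\operatorname{Re}\int_\Omega(y-h)F\bar w_y,$$

where

$$I_S=\int_S(y-h)\Big(\nu_2\big(|w_\nu|^2-|w_\tau|^2+k^2|w|^2\big)+2\tau_2\operatorname{Re}(w_\nu\bar w_\tau)\Big),$$

$$I_\Gamma=2h\int_\Gamma\big(|w_y|^2-|w_x|^2+k^2|w|^2\big)=8\pi h\sum_{|n|<k}\theta_n^2|\hat w_n|^2.$$

On $S$, both $h-y$ and $\nu_2$ have positive lower bounds. So Young's inequality gives $I_S\le-C^{-1}\|w\|_S^2+C\|w_\tau\|_S^2$. By (9), $I_\Gamma\le4hk\|F\|\|w\|$. Using (9) once more, we get

$$\|w_y\|^2+\|w\|_S^2\le C\big(\|w_\tau\|_S^2+k\|F\|\|w\|+\|F\|^2\big).$$

Integration along vertical lines shows that the left side controls $\|w\|^2$. With (10), this yields

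$$\|w\|^2\le C\big(k^{-1}\|w\|^2+k\|F\|\|w\|+\|F\|^2\big).$$

For large $k$ we conclude that $\|w\|\le Ck\|F\|$. Then (9) gives $\|w\|_{H^1}\le Ck^2\|F\|$. ∎

### 5.3. The exact solution

Let $z_\lambda^a=(f_\lambda,\psi_\lambda^a\circ\Phi_{f_\lambda})\in\mathcal U$, and write $\mathcal F=\mathcal F(\cdot\,;k^3,0)$. By Lemma 5,

$$\|\mathcal F(z_\lambda^a)\|_{\mathcal Y}=O(k^{-l})\quad\text{for every }l,\qquad\mathcal F(z_0^a)=0.$$

We claim that $A_\lambda=D\mathcal F(z^a_\lambda)$ has a right inverse of norm at most $k^C$.

First omit the term $(E\zeta)\,\partial_y(\Delta+k^2)\psi_\lambda^a$ from (4). Given $(F_1,F_2,F_3,F_4)\in\mathcal Y$, apply Lemma 6 with data $(F_1,F_3+\beta F_2,F_4)$. The solution is even by uniqueness. Let $w$ be its real part, and put

$$\zeta=(F_2-w|_S)/\partial_y\psi_\lambda^a|_S,\qquad \dot u=w+(\partial_y\psi^a_\lambda)E\zeta.$$

Since $\Lambda_n=\mu_n$ is real for $|n|>k$, all four equations hold. The bounds are polynomial because $\psi^a_\lambda$ is tempered. The omitted term has operator norm $O(k^{-l})$ for every $l$, so a Neumann series proves the claim.

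Let $R_\lambda=A_\lambda^*(A_\lambda A_\lambda^*)^{-1}$ be the right inverse of least norm. It is continuous in $\lambda$. The map $\mathcal F$ is affine in $u$, with coefficients that are analytic in $\eta$ and polynomially bounded in $k$. We may therefore fix $C\ge1$ such that, for large $k$,

$$\|R_\lambda\|\le k^C,\qquad\|D^2\mathcal F\|\le k^C\ \text{ on a ball of fixed radius about }z^a_\lambda.$$

For $Y\in\mathcal Y$ with $\|Y\|\le k^{-4C}$, it follows that

$$\|D\mathcal F(z_\lambda^a+R_\lambda Y)R_\lambda-I\|\le k^{-C}\le\tfrac12.\tag{11}$$

Hence, for large $k$, the map $Y\mapsto Y-\mathcal F(z_\lambda^a+R_\lambda Y)$ is a contraction of this ball into itself. Its fixed point $Y_\lambda$ is continuous in $\lambda$, with $Y_0=0$ and $\|Y_\lambda\|\le2\|\mathcal F(z_\lambda^a)\|$.

Thus $z_\lambda=z_\lambda^a+R_\lambda Y_\lambda$ is a continuous path of zeros of $\mathcal F$ starting at the laminar flow. By (11), $D\mathcal F$ is onto along the path. Therefore $z_1\in\mathcal M$. The surface of $z_1$ differs from $f$ by $O(k^{-l})$ in $H^{s-1/2}\subset C^j$, for every $l$.

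If $k$ is admissible, Proposition 3 gives finite-depth waves arbitrarily close to $z_1$. On their surfaces $|\nabla\psi|=q(\eta)>0$. This proves Theorem B. ∎
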